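# Prospects for a gigaparsec range in LIGO using cryogenic reference mirrors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Planned upgrades to LIGO require one set of mirrors to hold megawatts of light, to be heavy and to have low thermal noise. We describe a way of dividing these tasks. Each room-temperature test mass folds a short auxiliary cavity, which shares the arm's beam spot and ends on two cold reference mirrors. One fixed combination of the outputs is free of auxiliary back-action and has the radiation pressure noise of a detector with the combined mass. The same combination cancels most of the thermal noise of the warm mirror. In a fundamental-noise model of the A♯ upgrade, two 200 kg references per test mass raise the binary neutron star range from 0.66 to 1.02 Gpc, and four raise it to 1.18 Gpc. The scheme needs new cryogenic chambers and a level of mode control which has not been demonstrated.

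## I. Introduction

Ground-based gravitational-wave detectors now observe compact binary coalescences routinely, but binary neutron star (BNS) mergers remain rare. Measurements of the neutron star equation of state and the Hubble constant depend on collecting many of them. Since the detection rate grows roughly as the cube of the range, moderate gains in sensitivity are valuable.

Miller *et al.* [1] showed that squeezed light, heavier mirrors and reduced thermal noise would together take the BNS range of Advanced LIGO from 220 to 480 Mpc, or 580 Mpc with a long filter cavity. Later designs go further. The room-temperature A♯ upgrade [2,3] and the cryogenic Voyager concept [4] have been projected to reach about 0.6 Gpc and up to about 0.8 Gpc, respectively [2].

These designs share a difficulty: cooling lowers thermal noise, but cold mirrors tolerate little laser power. Voyager compromises at 123 K. The Einstein Telescope uses separate warm and cold interferometers [5], neither of which has low shot noise and low thermal noise at once.

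In this paper we show how one interferometer can combine the shot noise of warm, high-power arms with the thermal noise and inertia of cold, heavy mirrors. The method builds on quantum locking [6]. We find ranges 1.5 to 1.8 times that of A♯, compared with about 1.3 times for Voyager. The arm length, arm power and squeezing level are unchanged. Unlike the upgrades of Ref. [1], ours requires additions to the vacuum system near the test masses.

## II. Sensitivity targets

As in Ref. [1], we calculate fundamental noise only. Technical requirements are discussed in Sec. VIII. Spectral densities are one-sided, $\Omega=2\pi f$, and numerical strain spectra are quoted in units of $10^{-50}\,\mathrm{Hz}^{-1}$.

Our baseline has arms of length $L=4$ km, test masses of $m=100$ kg and arm power $P=1.5$ MW. The light has wavelength $\lambda=1064$ nm and angular frequency $\omega$. The signal cavity is tuned, the half-bandwidth is $\gamma=2\pi\times450$ Hz and 10 dB of squeezing is observed. Its quantum noise $S_q$ is given in Sec. VII. For the other terms we adopt

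$$
\begin{aligned}
S_{\rm mir}&=A\,(100\,\mathrm{Hz}/f), & S_{\rm sus}&=10^4\,(10\,\mathrm{Hz}/f)^5,\\
S_{\rm env}&=1.5\times10^4\,(10\,\mathrm{Hz}/f)^8, & S_{\rm gas}&=25 .
\end{aligned}\tag{1}
$$

These represent mirror thermal noise (coating and substrate), suspension thermal noise, seismic plus Newtonian noise, and residual gas.

Present coatings contribute $1.1\times10^{-20}\,\mathrm{m}/\sqrt{\rm Hz}$ at 100 Hz [7]. Adding 34 units for the substrates gives $A=790$. A fourfold reduction in coating noise amplitude, which we call the target coating, gives $A=81$. Equation (1) is our own rounded approximation to A♯, not its official budget.

Our figure of merit is the sky-averaged range for two $1.4\,M_\odot$ stars at a signal-to-noise ratio of 8 [8]:

$$
\begin{aligned}
R&=\frac{\sqrt{5/6}\;c\,(G\mathcal M/c^3)^{5/6}}{8\times2.26\,\pi^{2/3}}
\left[\int\frac{f^{-7/3}}{S_h}\,df\right]^{1/2}\\
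&=21.9\,\mathrm{Gpc}\left[\int\frac{(f/10\,\mathrm{Hz})^{-4/3}}{S_h}\,d\ln f\right]^{1/2}.
\end{aligned}\tag{2}
$$

Here $\mathcal M=1.22\,M_\odot$ and the second line uses our units. We omit redshift corrections; the convention of Ref. [1] would give larger values.

Table I summarises the results, which are derived in the following sections.

**Table I.** BNS range with $N$ auxiliary cavities per test mass, each ending on two 200 kg references.

| $N$ | Effective mass [kg] | Present coatings [Mpc] | Target coatings [Mpc] |
|---|---|---|---|
| 0 (baseline) | 100 | 310 | 660 |
| 1 | 500 | 770 | 1020 |
| 2 | 900 | 950 | 1180 |

## III. Reference mirrors for increased mass

In quantum locking, a short cavity behind a test mass measures its position against a reference mirror [6]. Force noise on the test mass can then be exchanged for force noise on the reference [9], and the outputs can be combined offline [10]. The two-mirror form of the back-action null used below is implicit in the general formula of Ref. [6], at a feedback impedance equal to that of the reference.

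A cavity behind the mirror cannot see the coating which reflects the arm beam. Somiya [11], extending Khalili's compound mirror [12], used a control beam to subtract the noise of a rear coating. That scheme needs variational readout to remove the control beam's back-action.

To our knowledge, the following arrangement is new. We place the auxiliary cavity *in front of* the test mass and let it reflect from the arm's own beam spot. The weight which removes its back-action then also suppresses the warm coating's noise and preserves frequency-dependent squeezing.

### Layout

Each test mass folds $N$ V-shaped cavities, which we call witnesses, at a small angle of incidence $\theta$. The two legs of each witness lie on either side of the arm beam and have total length $\ell$. They end on suspended references of mass $M$.

All cavities are held on resonance. In the linearised theory there are then no optical springs, and the fluctuating optical forces and sensing noises do not depend on the mirror motion [13]. We treat the mirrors as free masses and neglect the weak coupling of the input test masses through the short Michelson.

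Let $x$ be the displacement of a test mass in the direction which lengthens the arm. Let $q_{j1}$ and $q_{j2}$ be the displacements of the references of witness $j$ towards the test mass. In the absence of a signal, that witness reads

$$
y_j=2\cos\theta\,(x+u_j)-q_{j1}-q_{j2}-v_j+n_j .\tag{3}
$$

Here $u_j$ is the thermal motion of the test mass surface averaged over the witness spot, $v_j$ is the summed surface motion of the two references, and $n_j$ is sensing noise.

### Cancellation of back-action

Let $F_a$ be the fluctuating force from the main interferometer and $F_j$ that from witness $j$ on each of its end mirrors. By virtual work, witness $j$ pushes the test mass with force $2\cos\theta\,F_j$. With suspension and environmental forces $g$,

$$
\begin{aligned}
-m\Omega^2x&=F_a+2\cos\theta\sum_jF_j+g_0,\\
-M\Omega^2q_{ji}&=-F_j+g_{ji}.
\end{aligned}\tag{4}
$$

Define

$$
m_e=m+2NM\cos^2\theta,\qquad \beta=\frac{M\cos\theta}{m_e},\qquad \mu=1-\frac{m}{m_e},\tag{5}
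$$

so that $\mu=2N\beta\cos\theta$. Consider the centre-of-mass coordinate

$$
X=\frac{m\,x+M\cos\theta\sum_{j,i}q_{ji}}{m_e}.
$$

Multiply each reference's equation by $\cos\theta$ and add it to that of the test mass. Every $F_j$ cancels, leaving

$$
-m_e\Omega^2X=F_a+g_0+\cos\theta\sum_{j,i}g_{ji}.\tag{6}
$$

The arm senses $x+u$, where $u$ is the surface motion averaged over the arm spot. Equations (3) and (5) give

$$
x+u-\beta\sum_jy_j
=X+(u-\mu\bar u)+\beta\sum_j(v_j-n_j),\tag{7}
$$

where $\bar u=N^{-1}\sum_ju_j$.

Now label the four test masses by $s$, with $\sigma_s=+1$ in one arm and $-1$ in the other. The main output is

$$
Y=Lh+n+\sum_s\sigma_s(x_s+u_s),
$$

where $n$ is its sensing noise. From the recorded signals we form

$$
Z=Y-\beta\sum_{s,j}\sigma_s\,y_{sj}.\tag{8}
$$

By Eq. (7), $Z$ contains $X$ wherever $Y$ contained $x$. By Eq. (6), $X$ responds to $F_a$ as a free mass $m_e$. The operators $n$ and $F_a$, and their correlations, are unchanged.

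**The main interferometer's quantum noise in $Z$ is therefore exactly that of a detector with test masses $m_e$, and witness back-action is absent.** This holds at every frequency, for any squeezed input, any optical losses and any witness power.

No other weights remove the back-action. With general weights $\beta_j$, the coefficient of $F_i$ is proportional to

$$
\frac{\cos\theta}{m}\Big(1-2\cos\theta\sum_j\beta_j\Big)-\frac{\beta_i}{M},\tag{9}
$$

which vanishes for all $i$ only when $\beta_i=\beta$.

A gravitational wave also stretches the witnesses, which lie almost parallel to the arm. For small $\theta$ the signal in $Z$ is $L_eh$, with

$$
L_e=L-2N\beta\ell\simeq L-\mu\ell .\tag{10}
$$

We take $M=200$ kg, $\ell=60$ m and $\theta=0.05$, and set $\cos\theta=1$ in numerical work. Then $(\beta,\mu)=(2/5,\,4/5)$ for $N=1$ and $(2/9,\,8/9)$ for $N=2$.

## IV. Mirror thermal noise reduction

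Larger beams, shaped beams and multi-mode readout reduce coating noise by averaging over more of the surface [1,14,15]. Their benefit is limited by the size of the mirror. The cancellation in Eq. (7) is instead set by a mass ratio.

### The warm test mass

The arm and witness beams have nearly the same wavelength and angle of incidence, so they probe the same fluctuating surface. Let $\|p\|$ be the amplitude spectral density of that surface averaged with weight $p(\mathbf r)$. As the root-mean-square of a linear functional of $p$, it obeys the triangle inequality.

Let $I_a$ be the normalised arm intensity profile and $I_w$ the mean witness profile. Define their mismatch by $\chi=\|I_a-I_w\|/\|I_a\|$. The term $u-\mu\bar u$ has amplitude

$$
\begin{aligned}
\|I_a-\mu I_w\|&=\|(1-\mu)I_a+\mu(I_a-I_w)\|\\
&\le(1-\mu+\mu\chi)\,\|I_a\|.
\end{aligned}\tag{11}
$$

For matched spots the amplitude is multiplied by exactly $m/m_e$, which is $1/5$ for $N=1$. This applies equally to coating Brownian, thermo-optic and substrate noise. We allow $\chi=0.1$ and use the upper bound, which is 0.28 for $N=1$ and 0.20 for $N=2$.

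### The cold references

We assume sapphire references at $T=10$ K. Their mass and temperature follow the payloads being designed for the Einstein Telescope [16].

For a spot of radius $w$, the coating and substrate Brownian noises are [17,18]

$$
S_{\rm coat}=\frac{2k_BT}{\pi^2fw^2}\sum_i\phi_id_iC_i,\qquad
S_{\rm sub}=\frac{2k_BT\phi\,(1-\nu^2)}{\pi^{3/2}fEw},\tag{12}
$$

with

$$
C_i=\frac{(1+\nu_i)(1-2\nu_i)}{(1-\nu_i)E_i}
+\frac{E_i(1+\nu)^2(1-2\nu)^2}{(1-\nu_i^2)E^2}.
$$

Here $d_i$, $\phi_i$, $E_i$ and $\nu_i$ are the thickness, loss angle, Young's modulus and Poisson ratio of coating material $i$. For the substrate we take $E=400$ GPa, $\nu=0.29$ and $\phi=10^{-8}$ [19].

The first reference has $w=2$ cm, small enough for a crystalline AlGaAs coating about 11 cm across. We take 7 μm of material with $(E_i,\nu_i)=(100\,\mathrm{GPa},0.32)$ and $\phi_i=2.5\times10^{-5}$. An upper limit of $2.3\times10^{-5}$ has been measured at 17 K, although at lower frequencies and powers than ours [20].

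The second reference is the input coupler. It has $w=8$ cm and a conventional coating of 2.2 μm of silica (72 GPa, 0.17) and 1.6 μm of tantala (140 GPa, 0.23). We take $\phi_i=8\times10^{-4}$, a conservative cryogenic value [21].

At 100 Hz, in units of $10^{-42}\,\mathrm{m^2/Hz}$, Eq. (12) gives 0.88 and 1.37 for the coatings and 0.57 and 0.14 for the substrates. The spectrum of each $v_j$ is thus

$$
S_{\rm ref}=3.0\times10^{-42}\,(100\,\mathrm{Hz}/f)\ \mathrm{m^2/Hz}.\tag{13}
$$

## V. Witness cavities

A short cavity can have high finesse and still cover the signal band. This allows the witnesses to approach the sensitivity of the arms with much less power and no squeezing. Table II lists their parameters.

**Table II.** Parameters of one witness cavity.

| Parameter | Value |
|---|---|
| Leg lengths | 45 m, 15 m |
| Spot radii (first reference, test mass, second reference) | 2.0, 5.5, 8.0 cm |
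| Circulating power $P_w$ | 100 kW |
| Input transmissivity $\mathcal T$ | 650 ppm |
| Round-trip loss $\epsilon$ | 150 ppm |
| Input power | 25 W |
| Detection efficiency $\eta$ | 0.8 |
| Phase reference power $P_t$ | 30 W |

At 1 ppm absorption, a reference coating takes up 0.1 W. The engineering target for the total load on an Einstein Telescope payload is 0.5 W [16].

### Geometry

The waist lies in the long leg, 12 m from the first reference and 33 m from the test mass. A Rayleigh range $z_R=0.122$ m gives the listed spot sizes, with reference radii of curvature close to 12 m and 48 m. The weak focusing and astigmatism of the test mass must be allowed for in the second reference. The one-way Gouy phase is $\pi-\delta$, where

$$
\delta\simeq\frac{z_R}{12\,\mathrm m}+\frac{z_R}{48\,\mathrm m}=0.013 .\tag{14}
$$

The cavity is stable, but close to concentric.

### Fringes

A standing wave forms fringes on a folding mirror. These sample additional coating noise [22], which the arm beam does not see and which would therefore not cancel.

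For wavenumber $k$, the fringe phase at transverse position $r$ is $2k(r\sin\theta-\ell_2)$, plus terms common to neighbouring resonances. Here $\ell_2=\ell/4$ is the length of the short leg. We drive each witness equally on two resonances separated by two free spectral ranges, so that $\Delta k=2\pi/\ell$.

Since $2\Delta k\,\ell_2=\pi$, the two fringe patterns are opposite. They cancel in the mean of the two readouts, up to a fraction of order $2\Delta k\,w\sin\theta<10^{-3}$. Both fields exert forces of the form in Eq. (4), so the back-action null is unaffected.

### Shot noise

The witness has coupling rate $\gamma_c=c\mathcal T/4\ell$ and half-bandwidth $\gamma_w=c(\mathcal T+\epsilon)/4\ell=2\pi\times159$ Hz. It stores $n_{\rm ph}=2P_w\ell/\hbar\omega c$ photons. A length change $\delta\ell$ shifts the output phase quadrature by

$$
\frac{2\sqrt{\gamma_cn_{\rm ph}}\,(\omega/\ell)}{\gamma_w-i\Omega}\,\delta\ell ,
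$$

against vacuum noise of unit spectral density. Hence

$$
\begin{aligned}
S_{\rm shot}&=\frac{\hbar c\,\ell\,(\gamma_w^2+\Omega^2)}{8\eta\gamma_c\,\omega P_w}\\
&=2.06\times10^{-42}\left[1+(f/159\,\mathrm{Hz})^2\right]\mathrm{m^2/Hz}.
\end{aligned}\tag{15}
$$

Dividing the power between two resonances and averaging their readouts leaves this result unchanged.

### Phase reference

A fluctuation $\varphi$ in the witness laser phase mimics a length change $\ell\dot\varphi/\omega$. One laser can serve both input test masses, so its noise cancels in Eq. (8).

At each end station we measure $\varphi$ against the arm light transmitted by the test mass. A transmissivity of 20 ppm supplies $P_t=30$ W. Homodyne detection gives phase noise $\hbar\omega/2\eta P_t$, equivalent to

$$
\begin{aligned}
S_\varphi&=\left(\frac{\ell\Omega}{\omega}\right)^2\frac{\hbar\omega}{2\eta P_t}\\
&=1.76\times10^{-42}\,(f/100\,\mathrm{Hz})^2\ \mathrm{m^2/Hz}.
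\end{aligned}\tag{16}
$$

This noise is shared by the $N$ witnesses at that station.

The common phase of the two arm fields cancels in $Z$. Their differential phase returns a fraction $(\mu\ell/2L)\,\Omega/|\gamma-i\Omega|$ of the raw arm fluctuations. This is about $3\times10^{-4}$ at 20 Hz and always below 0.7%, and we neglect it.

### Residual gas

Gas phase noise scales as $\int dz/w(z)$, which is $7.2\times10^3$ for one witness. For the two arms it exceeds $2L/(5.5\,\mathrm{cm})=1.45\times10^5$. With the weight $4N\beta^2\le0.64$, the witnesses add less than 4% at equal pressure. We therefore raise $S_{\rm gas}$ from 25 to 26.

## VI. Suspension thermal noise reduction

The thermal forces in Eq. (6) are independent. We assume that a cold suspension has no more force noise power per unit mass than the warm one. The total force spectrum then grows by at most $m_e/m$, while the squared response falls by $(m/m_e)^2$. Thus

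$$
S_{\rm sus}\rightarrow (m/m_e)\,S_{\rm sus}.\tag{17}
$$

This assumption allows each reference $1.4\times10^{-20}\,\mathrm{m}/\sqrt{\rm Hz}$ at 10 Hz, more than the Einstein Telescope can tolerate.

Seismic and Newtonian motion may be correlated between neighbouring mirrors. The weights in $X$ are positive and sum to one for small $\theta$. If each reference is as well isolated as the test mass, the triangle inequality shows that this motion does not increase. We leave $S_{\rm env}$ unchanged.

## VII. Squeezed light

The unsqueezed shot noise and the optomechanical coupling are [13,23]

$$
S_0=\frac{\hbar c\,(\gamma^2+\Omega^2)}{4\gamma L\omega P}
=210\left[1+(f/450\,\mathrm{Hz})^2\right],\tag{18}
$$

$$
\mathcal K\simeq\frac{\Omega_s^2}{\Omega^2},\qquad
\Omega_s^2=\frac{16\,\omega P}{m_eLc\gamma}.
$$

For $N=0,1,2$ we obtain $\Omega_s/2\pi=56.3$, 25.2 and 18.8 Hz. By the result of Sec. III, one filter cavity still suffices. Its half-bandwidth and detuning are set to $\kappa=\Omega_s/\sqrt2$.

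A narrower filter is more affected by loss, and we include this penalty. A 300 m cavity with 30 ppm round-trip loss has a loss rate $\gamma_l=2\pi\times1.19$ Hz. To leading order, its sideband reflectivities have magnitudes $1-\gamma_l\tau_\pm$, where

$$
\tau_\pm=\frac{2\kappa}{\kappa^2+(\Omega\mp\kappa)^2}.
$$

Their mean loss admits vacuum and their imbalance admits anti-squeezing [23]. The relevant quadrature has variance

$$
V=V_s+\gamma_l(\tau_++\tau_-)+\tfrac14V_a\gamma_l^2(\tau_+-\tau_-)^2 .
$$

We take a squeezed variance $V_s=0.07$, including injection loss, and an anti-squeezed variance $V_a=25$. Readout loss adds 0.03, so that $S_q=S_0[(1+\mathcal K^2)V+0.03]$. With $\xi=\gamma_l/\Omega_s$, this becomes

$$
S_q=S_0\left[0.1+0.07\,\mathcal K^2+2\sqrt2\,\xi\,\mathcal K(1+\mathcal K)
+\frac{100\,\xi^2\mathcal K^3}{1+\mathcal K^2}\right].\tag{19}
$$

## VIII. Discussion

Collecting the independent contributions gives $S_h\le(L/L_e)^2\,\Sigma$, where

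$$
\begin{aligned}
\Sigma={}&S_q+(1-\mu+\mu\chi)^2S_{\rm mir}+\frac{m}{m_e}S_{\rm sus}+S_{\rm env}+S_{\rm gas}\\
&+\frac{4N\beta^2(S_{\rm ref}+S_{\rm shot})+2N^2\beta^2S_\varphi}{L^2}.
\end{aligned}\tag{20}
$$

The form of this result holds for any tuned baseline, including Voyager. With $\hat f=f/100\,\mathrm{Hz}$, its second line equals

$$
12/\hat f+8.2+6.8\,\hat f^2\quad(N=1),\qquad
7.4/\hat f+5.1+6.4\,\hat f^2\quad(N=2).
$$

Table III lists the values needed to reproduce Table I.

**Table III.** Noise spectra from Eqs. (19) and (20), in units of $10^{-50}\,\mathrm{Hz}^{-1}$.

| $f$ [Hz] | 10 | 20 | 40 | 80 | 160 | 320 | 640 |
|---|---|---|---|---|---|---|---|
| $S_q$, $N=0$ | 28200 | 1916 | 170 | 36.0 | 25.9 | 32.3 | 63.8 |
| $S_q$, $N=1$ | 2220 | 227 | 41.8 | 25.0 | 24.5 | 31.9 | 63.6 |
| $S_q$, $N=2$ | 1080 | 128 | 33.0 | 24.0 | 24.2 | 31.8 | 63.6 |
| $\Sigma$, target, $N=0$ | 54100 | 2717 | 407 | 163 | 102 | 82.6 | 101 |
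| $\Sigma$, target, $N=1$ | 19400 | 475 | 125 | 86.7 | 87.6 | 141 | 379 |
| $\Sigma$, target, $N=2$ | 17300 | 306 | 93.0 | 72.5 | 78.3 | 132 | 359 |
| $\Sigma$, present, $N=0$ | 61100 | 6262 | 2180 | 1049 | 545 | 304 | 212 |
| $\Sigma$, present, $N=1$ | 20000 | 753 | 264 | 156 | 122 | 159 | 388 |
| $\Sigma$, present, $N=2$ | 17600 | 448 | 164 | 108 | 96.1 | 141 | 363 |

We evaluate Eq. (2) from 10 to 640 Hz by the trapezoidal rule in $\ln f$, using $\Sigma$, and multiply by $L_e/L$. For target coatings the integrals are $9.08\times10^{-4}$, $2.22\times10^{-3}$ and $2.97\times10^{-3}$. Halving the step changes the first two ranges by less than 0.3%.

### Comparison with other designs

Our baseline of 0.66 Gpc is close to the published A♯ projection. The references improve it by factors of 1.54 and 1.78, or 3.7 and 5.7 in Euclidean volume. The published Voyager range is about 1.3 times that of A♯ [2]. This last comparison is between different noise models and range conventions, so it is less precise than the comparison with our own baseline.

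With present coatings the gains are 2.5 and 3.1. One witness per test mass then gives a greater range than the baseline reaches with target coatings.

The same cold mirrors could instead be placed in the arms. Minimising Eq. (18) over $\gamma$ gives $S_0\ge\hbar c\Omega/2L\omega P$. A tuned 4 km detector holding 100 kW, with 10 dB of squeezing, therefore has shot noise of at least 140 at 100 Hz. For $N=1$, our arm and witness quantum noise together is 39.

The gain survives poorer components. For $N=1$ with target coatings, doubling the whole second line of Eq. (20) gives 0.90 Gpc. Tripling the mismatch to $\chi=0.3$ gives 0.96 Gpc.

### High frequencies

With target coatings, witness sensing noise makes $Z$ noisier than the baseline above about 190 Hz. Table I includes this loss.

High-frequency searches can use $Y$ alone. Its excess over the baseline comes from witness back-action and from the retuned filter. The witness force spectrum is

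$$
S_F=\frac{8\hbar\omega P_w\gamma_w}{c\ell\,(\gamma_w^2+\Omega^2)},
$$

which contributes $16NS_F/(m^2\Omega^4L^2)$. The filter contributes about $S_0V_a(\mathcal K_0-\mathcal K)^2$, where $\mathcal K_0$ is the baseline coupling. For $N=1$ these terms are 1 and 5 at 320 Hz. Together they raise the amplitude by less than 4%, and the penalty falls at higher frequencies.

### Technical requirements

The most demanding requirement is control of the nearly concentric witness mode. Let a surface error on the test mass have matrix element $z_n$ between the fundamental mode and a mode of low order $n$. Its round-trip coupling is $8\pi z_n/\lambda$, and the phase separation is $2n\delta$. First-order perturbation theory gives an admixture

$$
|c_n|\simeq\frac{4\pi |z_n|}{\lambda n\delta}.
$$

For spatially white surface noise, $\chi\lesssim2\sqrt2\,(\sum|c_n|^2)^{1/2}$. The sum runs over modes, and the bound follows by replacing the fundamental's amplitude by its peak value. A mismatch of 0.1 is then obtained if

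$$
\Big[\sum|z_n/n|^2\Big]^{1/2}\lesssim0.04\ \mathrm{nm}.
$$

This means alignment at the nanoradian level and low-order figure control at about 0.1 nm. Such control has not been demonstrated on a mirror holding a megawatt beam. Longer legs would relax it, at the cost of greater sensing noise.

The subtraction is less demanding. By Eq. (9), a fractional error in $\beta$ leaves the same fraction of the back-action amplitude. For $N=1$, an error of 0.3% adds less than 1% to the noise power at 20 Hz. The weight can be set by modulating the witness power and nulling the resulting line in $Z$.

We have not modelled scattered light, angular control [24], cryocooler vibration or classical phase noise in the witness input optics. Excess noise has also been reported in some cryogenic crystalline coatings [25]. Table I is conditional on controlling these effects, and on the availability of eight cryogenic payloads for $N=1$ or sixteen for $N=2$.

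## IX. Conclusions

A short cavity folded on the arm's beam spot allows a warm test mass to use the inertia and low thermal noise of cold mirrors nearby. Momentum conservation removes that cavity's back-action from one fixed combination of the outputs. For matched spots, the same combination suppresses the warm mirror's thermal noise by the mass ratio, and it needs only one retuned filter cavity.

In our model of A♯, this raises the BNS range from 0.66 Gpc to between 1.0 and 1.2 Gpc. That is more than twice the 480 Mpc of Ref. [1] and beyond the projections for A♯ and Voyager. A natural first experiment would test the cancellation of coating noise between a straight and a folded cavity sharing one mirror.
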